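# Temporal and Spatial Order Are Equivalent in Quantum Floquet Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Floquet time crystal has two signatures: a sharp subharmonic response, and long-range order in its eigenstates. These have so far been linked through many-body localization. We prove that they are equivalent for finite-range random drives in any dimension, without assuming localization. The link is an exact sum rule, which equates the spin-glass order parameter of the infinite-volume eigenstates with the sum of the squared subharmonic peak weights. Our hypothesis is that conserved quantities commute, and we prove that arbitrarily weak random pulses enforce it. The peak frequencies form a group, and the logarithm of its order is the long-range mutual information of the eigenstates.

<u>*Introduction:*</u> Periodic driving can produce order that has no equilibrium counterpart. Moessner and Sondhi [1] describe the phases of a driven Ising chain twice, once by their eigenstate correlations and once by their late time dynamics. The two descriptions match. In particular, the $\pi$-spin glass, or Floquet time crystal [2,3], has both long-range order and period doubling.

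This match was derived from many-body localization (MBL). Von Keyserlingk, Khemani and Sondhi [4] assumed a quasi-local diagonalizing unitary, and concluded that the order of the $\pi$-spin glass and its relatives is always spatiotemporal. Else, Bauer and Nayak [3] obtained $n$-component cat states, with mutual information $\ln n$, from a basis of short-range correlated eigenstates of $U(T)^n$. Such input is hard to secure. Even for undriven chains, the recent proof of MBL in Ref. [5] is conditional on an assumption about level statistics.

Here we remove localization from the argument. For a Hermitian local observable $A$ and a drive with no imposed symmetry, we prove

$$
\lim_{|x|\to\infty}\overline{\big|\varphi(AA_x)-\varphi(A)\varphi(A_x)\big|^2}=\sum_{\theta\neq0}w_A(\theta)^2 . \tag{1}
$$

The bar averages over samples and eigenstates $\varphi$, and $A_x$ is a translate of $A$. The number $w_A(\theta)$ is the weight of the $\delta$-peak at frequency $\theta/T$ in the disorder-averaged autocorrelation of $A$ at infinite temperature.

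Equation (1) requires the conserved quantities to commute, and Theorem 1 shows that arbitrarily weak random pulses make them do so. Theorem 2 then gives Eq. (1), its version with symmetry, and the cat structure of the eigenstates. We do not prove that an ordered phase survives the pulses. We determine what any such phase must look like.

<u>*Floquet basics:*</u> Each site of $\mathbb Z^d$ carries a $q$-level system. Let $\mathfrak A$ be the norm closure of the local operators, and let $\tau$ be the normalized trace. The drive is $H(t)=\sum_xh_x(t)=H(t+T)$.

The terms have uniformly bounded norm and range and are measurable in $t$. Each $h_x$ is the translate of a fixed measurable function of a random variable $\omega_x$, and the $\omega_x$ are independent and identically distributed. Clean drives are a special case. All terms are invariant under a finite abelian group $K$, which acts identically on each site and may be trivial.

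For each sample $\omega$, Lieb–Robinson bounds [6] give trace-preserving automorphisms $\alpha_t(A)=U(t)^\dagger AU(t)$ of $\mathfrak A$, as limits of the finite-volume evolutions. The Floquet step $\alpha_T$ and the symmetry generate an action $\alpha_g$ of $\mathbb G=\mathbb Z\times K$. Its characters are pairs $\gamma=(\theta,\chi)$, with $\gamma(m,k)=e^{i\theta m}\chi(k)$. We write $1$ for the trivial character.

Infinite time averages need not lie in $\mathfrak A$. We therefore use the von Neumann algebra $\mathsf M$ that $\mathfrak A$ generates in the representation defined by $\tau$. Its elements can be approximated by local operators in the norm $\tau(A^\dagger A)^{1/2}$, at no prescribed rate. Let $\mathcal M$ be the algebra of bounded random elements of $\mathsf M$, and put

$$
\langle F\rangle=\mathbb E\,\tau(F),\qquad \|F\|_2^2=\langle F^\dagger F\rangle .
$$

The translations $S_x$ shift spins and disorder together, and they commute with $\alpha_g$. For $F,G,F',G'\in\mathcal M$ and $|x|\to\infty$,

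$$
\|[F,S_xG]\|_2\to0,\qquad
\big\langle (F\,S_xG)^\dagger F'\,S_xG'\big\rangle\to\langle F^\dagger F'\rangle\langle G^\dagger G'\rangle . \tag{2}
$$

Both statements are exact at large $|x|$ for operators that involve finitely many spins and finitely many $\omega_y$. The general case follows by approximation with conditional expectations, which do not increase the operator norm.

By the mean ergodic theorem, every $F\in\mathcal M$ has Fourier components

$$
F_\gamma=\lim_{\ell\to\infty}\frac1{\ell|K|}\sum_{m=0}^{\ell-1}\sum_{k\in K}\bar\gamma(m,k)\,\alpha_{(m,k)}(F)\ \in\mathcal M,
$$

with convergence in $\|\cdot\|_2$. They are *eigenoperators*, meaning that $\alpha_g(F_\gamma)=\gamma(g)F_\gamma$. The weights $w_F(\gamma)=\|F_\gamma\|_2^2$ are the atoms of the spectral measure $\mu_F$ of $F$. For a local $A$ of charge $\chi$,

$$
w_A(\theta,\chi)=\lim_{\ell\to\infty}\frac1\ell\sum_{m=0}^{\ell-1}e^{-i\theta m}\,\mathbb E\,\tau\big(A^\dagger A(mT)\big).
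$$

We call $\gamma$ a *line* if $w_A(\gamma)>0$ for some local $A$, and we denote the countable set of lines by $\Gamma$. The projection $F\mapsto F_\gamma$ acts sample by sample, and local operators are dense. Hence $\gamma$ is a line exactly when $\mathcal M$ contains a nonzero eigenoperator with character $\gamma$.

Let $\mathsf N_\omega\subset\mathsf M$ and $\mathcal N\subset\mathcal M$ be the $\mathbb G$-invariant subalgebras. These are the symmetric conserved quantities. Write $\mathsf A_\ell$ for the finite average above with $\gamma=1$. Its limit $E$ is the conditional expectation onto $\mathcal N$.

We call the drive *nondegenerate* if $\mathsf N_\omega$ is almost surely abelian. In a finite system, this says that the joint spectrum of $U(T)$ and $K$ is simple. The eigenstates are then the extremal invariant states, and $\tau$ is their average.

The same definition works in infinite volume, by the following standard result (Ref. [7], Sec. 4.3.1). Suppose that an invariant state on a separable unital C\*-algebra has a GNS representation in which the commutant of the algebra and the group together is abelian. Then the state is the barycentre of a unique probability measure on extremal invariant states. This is the orthogonal measure associated with that commutant.

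For $\tau$, the commutant consists of right multiplications by $\mathsf N_\omega$. A nondegenerate drive therefore has a canonical decomposition $\tau=\int\varphi\,dm_\omega(\varphi)$, and we call these $\varphi$ its *eigenstates*. Let $X$ be the probability space of pairs $(\omega,\varphi)$. The orthogonal measure identifies

$$
\mathcal N=L^\infty(X),\qquad E(F)(\omega,\varphi)=\varphi(F(\omega))\quad\text{for $\mathfrak A$-valued }F. \tag{3}
$$

A bar denotes the average over $X$.

<u>*Degenerate or not:*</u> Some hypothesis is needed for Eq. (1). Identical uncoupled spins precessing by an angle $\theta$ have a line at $\theta$, yet their eigenstates can be chosen as product states. We now show that such degeneracy is always fragile.

Fix a window $\Delta=(t_0,t_1)\subset(0,T)$ in which the given drive has a constant Hamiltonian $H_\Delta$. Choose finitely many traceless, Hermitian, $K$-invariant local operators $V^a$, which we call controls. During $\Delta$, add $\sum_{x,a}f_{x,a}(t)V^a_x$ to the drive, where

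$$
f_{x,a}(t)=\varepsilon\sum_{j\ge1}2^{-j}\,\xi_{x,a,j}\,\mathbf 1[t>s_{x,a,j}] . \tag{4}
$$

All the new variables are independent of each other and of the original disorder. The times $s$ are uniform in $\Delta$, and the amplitudes $\xi$ share an atomless law on $[-1,1]$. Thus $|f|\le\varepsilon$. The same pulses are repeated in every period, so the system remains closed and periodic.

Let $\mathfrak g$ be the smallest complex vector space that contains all $V^a_x$ and is closed under commutation with every $V^a_x$ and with $H_\Delta$. We require:

**(C)** Almost surely, $\mathfrak g$ contains every traceless $K$-invariant local operator.

**Theorem 1.** *Under (C), the perturbed drive is nondegenerate for every $\varepsilon>0$. Condition (C) holds in both of the following cases.*

1. *$K$ is trivial and the controls span the traceless on-site operators. The Hamiltonian $H_\Delta$ has only on-site and nearest-neighbour terms, with a nonzero two-body part on every bond.*
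2. *The system is a spin-½ chain with Ising symmetry $\prod_s\sigma^x_s$. The controls are $\sigma^x_s$, $\sigma^z_s\sigma^z_{s+1}$ and $\sigma^x_s\sigma^x_{s+1}$.*

*Proof. Step 1: a fixed eigenvalue cannot move at first order.* Let $W_\lambda$ be a norm-differentiable family of unitaries on a separable Hilbert space, and let $P_\lambda$ project onto $\ker(W_\lambda-1)$. We claim that

$$
P_\lambda W'_\lambda P_\lambda=0\quad\text{for all but countably many }\lambda. \tag{5}
$$

The pairs $(\lambda,P_\lambda)$ lie in a separable metric space if projections are given the strong topology. So only countably many pairs are isolated. At any other pair, choose $\lambda_i\to\lambda$ with $\lambda_i\ne\lambda$ and $P_{\lambda_i}\to P_\lambda$ strongly. Since $P_{\lambda_i}W_{\lambda_i}=P_{\lambda_i}$ and $W_\lambda P_\lambda=P_\lambda$, we have

$$
P_{\lambda_i}(W_{\lambda_i}-W_\lambda)P_\lambda=0 .
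$$

Dividing by $\lambda_i-\lambda$ and taking the limit gives Eq. (5).

*Step 2: varying one amplitude.* Let $W$ be the unitary induced by $\alpha_T$ on the $K$-invariant part of $L^2(\mathsf M,\tau)$. Changing $\xi_{x,a,j}$ by $\lambda$ replaces $\alpha_T(F)$ by $v_\lambda^\dagger\alpha_T(F)v_\lambda$, where

$$
v_\lambda=\mathcal T\exp\Big(-i\lambda\varepsilon2^{-j}\int_{s_{x,a,j}}^{t_1}\alpha_t(V^a_x)\,dt\Big)\in\mathfrak A .
$$

This is norm-analytic in $\lambda$. The amplitude has no atoms, so Eq. (5) holds almost surely for it. Here we use Fubini's theorem, which applies because $P$ is a strong limit of time averages and hence measurable. There are only countably many amplitudes, so Eq. (5) holds almost surely for all of them at once.

Fix such a sample and take $Q,R\in\mathsf N_\omega$. Put $C=[R,Q]$, and for local $B$ define the continuous function

$$
g_B(t)=\tau\big(C\,\alpha_t(B)\big).
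$$

Take the matrix element of Eq. (5) between $Q^\dagger$ and $R$, and use $\tau(Q[Y,R])=\tau(CY)$. This gives

$$
\int_{s_{x,a,j}}^{t_1}g_{V^a_x}(t)\,dt=0\quad\text{for every }j .
$$

For each $(x,a)$, the switching times are almost surely dense in $\Delta$. Hence $g_{V_x^a}=0$ on $\Delta$.

*Step 3: generating all operators.* Suppose that $g_B=0$ on $\Delta$. The Heisenberg equation gives, for almost every $t\in\Delta$,

$$
g_{[H_\Delta,B]}(t)+\sum_{x,a}f_{x,a}(t)\,g_{[V^a_x,B]}(t)=0 . \tag{6}
$$

The sum is finite. The left side has one-sided limits everywhere, so these limits vanish.

Almost surely, all switching times are distinct and all amplitudes are nonzero. At $s_{x,a,j}$, therefore, $f_{x,a}$ jumps and every other pulse is continuous. The jump of Eq. (6) must vanish, so $g_{[V^a_x,B]}(s_{x,a,j})=0$. By density, $g_{[V^a_x,B]}=0$ on $\Delta$. Equation (6) then gives $g_{[H_\Delta,B]}=0$ there too.

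Thus $g_B=0$ on $\Delta$ for all $B\in\mathfrak g$. The same holds for $B=\mathbb 1$, because $C$ is a commutator. As $C$ is $K$-invariant, $g_B$ is unchanged by averaging $B$ over $K$. Condition (C) now gives $\tau(C\alpha_t(B))=0$ for every local $B$ and every $t\in\Delta$. At fixed $t$, the operators $\alpha_t(B)$ are dense in $L^2(\mathsf M,\tau)$. Hence $C=0$.

*Step 4: checking (C).* In case 1, let $\mathfrak d$ be the Lie algebra of finite-range interactions $D$ with $[D,\mathfrak g]\subset\mathfrak g$. It contains $H_\Delta$ and all on-site operators. For an orthonormal basis of controls, the Casimir $\sum_a[V^a_x,[V^a_x,\cdot]]$ is a nonzero multiple of the projection onto operators that are traceless at $x$. Applying it to $H_\Delta$ at both ends of a bond shows that $\mathfrak d$ contains the two-body part on that bond.

Suppose that $\mathfrak d$ contains $\mathfrak{sl}(\Lambda)$, the traceless operators on a finite set $\Lambda$. Let $y\notin\Lambda$ be adjacent to $\Lambda$. The space $\mathfrak{sl}(\Lambda)\otimes\mathfrak{sl}(y)$ is irreducible under $\mathfrak{sl}(\Lambda)\oplus\mathfrak{sl}(y)$, and it contains a nonzero bond term. So $\mathfrak d\supset\mathfrak{sl}(\Lambda\cup\{y\})$. By induction, $\mathfrak d\supset\mathfrak{sl}(\Lambda)$ for every cube $\Lambda$. Then $\mathfrak g\cap\mathfrak{sl}(\Lambda)$ is a nonzero ideal of a simple Lie algebra, and so it is the whole algebra.

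In case 2, the Jordan–Wigner transformation identifies the symmetric local operators with the even Majorana polynomials. The first two controls generate all bilinears. Commutators with bilinears connect any two monomials of equal degree. The third control is quartic. A quartic monomial that shares exactly one factor with a monomial of degree $2k$ has with it a nonzero commutator of degree $2k+2$. Every even monomial of positive degree is therefore generated. ∎

Step 1 also applies to an undriven Hamiltonian, with the generator of the dynamics in place of $W-1$. Suppose that each element $V$ of a Hermitian basis of traceless local operators has an independent atomless coefficient, with amplitudes decaying as fast as one likes. Then $\tau(CV)=0$ for all $V$, so $C=0$. For this class of interactions, this confirms the expectation of Nachtergaele and Reschke (Ref. [8], Remark 2.7) that the conserved quantities almost surely commute.

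<u>*Eigenstate order and phase structure:*</u> Let $\mathcal I(\Lambda,x)$ be the mutual information, in the eigenstate $\varphi$, between a centred cube $\Lambda$ and a disjoint translate $\Lambda+x$.

**Theorem 2.** *Every nondegenerate drive has the following properties.*

*(a) For all local $A$ and $B$,*

$$
\lim_{|x|\to\infty}\overline{\big|\varphi(AB_x)-\varphi(A)\varphi(B_x)\big|^2}=\sum_{\gamma\ne1}w_A(\gamma)\,w_B(\bar\gamma). \tag{7}
$$

*At fixed $x$, the bar may be replaced by a spatial average in a single eigenstate, for almost every sample and eigenstate.*

*(b) The set $\Gamma$ is a group. Each $\gamma\in\Gamma$ has a unitary eigenoperator, and all eigenoperators commute.*

*(c) If $|\Gamma|=n$ is finite, almost every eigenstate is an equal mixture of $n$ distinct states, which $\mathbb G$ permutes transitively. In each of these states, connected correlations vanish in mean square at large distance.*

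*(d) Whether $\Gamma$ is finite or infinite,*

$$
\lim_{\Lambda\uparrow\mathbb Z^d}\ \limsup_{|x|\to\infty}\overline{\mathcal I(\Lambda,x)}=\lim_{\Lambda\uparrow\mathbb Z^d}\ \inf_x\overline{\mathcal I(\Lambda,x)}=\ln|\Gamma| .
$$

For $B=A^\dagger$, the right side of Eq. (7) is $\sum_{\gamma\neq1}w_A(\gamma)^2$. So eigenstates have long-range order if and only if there is a nontrivial line.

*Proof of (a).* Let $F,G\in\mathcal M$, and let $\Theta$ be a finite set of characters. We first show that

$$
E(F\,S_xG)=\sum_{\gamma\in\Theta}F_\gamma\,S_xG_{\bar\gamma}+R_x,\qquad
\limsup_{|x|\to\infty}\|R_x\|_2^2\le\sum_{\gamma\notin\Theta}w_F(\gamma)\,w_G(\bar\gamma). \tag{8}
$$

The definition of the Fourier components gives $E(F_\gamma S_xG)=F_\gamma S_xG_{\bar\gamma}$. Hence $R_x=E(F'S_xG)$, where $F'=F-\sum_{\gamma\in\Theta}F_\gamma$. Since $E=E\mathsf A_\ell$, we have $\|R_x\|_2\le\|\mathsf A_\ell(F'S_xG)\|_2$. At fixed $\ell$, Eq. (2) gives

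$$
\lim_{|x|\to\infty}\|\mathsf A_\ell(F'S_xG)\|_2^2=\iint\Big|\frac1{\ell|K|}\sum_{m<\ell,\;k}(\gamma\gamma')(m,k)\Big|^2d\mu_{F'}(\gamma)\,d\mu_G(\gamma').
$$

As $\ell\to\infty$, the integrand tends to the indicator of $\gamma\gamma'=1$. The atoms of $\mu_{F'}$ are those of $\mu_F$ outside $\Theta$. Dominated convergence now proves Eq. (8). Nondegeneracy has not been used so far.

Take $F=A$, $G=B$ and $\Theta\ni1$. By Eq. (3), the left side of Eq. (8) is $\varphi(AB_x)$, and the term $\gamma=1$ is $\varphi(A)\varphi(B_x)$. By Eq. (2), the other terms are asymptotically orthogonal, with squared norms tending to $w_A(\gamma)w_B(\bar\gamma)$. Letting $\Theta$ exhaust $\Gamma$ gives Eq. (7).

Translations preserve $\mathcal N=L^\infty(X)$, and Eq. (2) shows that they act ergodically on $X$. The statement about single eigenstates is then the pointwise ergodic theorem for $\mathbb Z^d$.

*Proof of (b).* Let $\Psi\neq0$ be an eigenoperator, and let $\Phi\in\mathcal M$ commute with $\mathcal N$. The product $\Psi\,S_x\Psi^\dagger$ belongs to $\mathcal N$, so

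$$
0=[\Phi,\Psi]\,S_x\Psi^\dagger+\Psi\,[\Phi,S_x\Psi^\dagger].
$$

By Eq. (2), the second term tends to zero. The norm of the first tends to $\|[\Phi,\Psi]\|_2\|\Psi\|_2$. Hence $[\Phi,\Psi]=0$.

Because $\mathcal N$ is abelian, we may first take $\Phi\in\mathcal N$. This shows that every eigenoperator commutes with $\mathcal N$. We may then take $\Phi$ to be any eigenoperator, which shows that all eigenoperators commute.

The polar part $v$ of $\Psi$ is an eigenoperator with the same character $\gamma$. It satisfies $v^\dagger v=vv^\dagger=p$ for a nonzero projection $p\in\mathcal N$. By ergodicity, the translates of $p$ cover $X$. Choose disjoint projections $e_i\le S_{x_i}p$ in $\mathcal N$ that sum to the identity. Then $u_\gamma=\sum_ie_iS_{x_i}v$ is a unitary eigenoperator. Products and adjoints of these are again unitary eigenoperators, so $\Gamma$ is a group.

*Proof of (c).* Let $\Gamma_0\subset\Gamma$ be any subgroup of finite order $n$, written as a product of cyclic groups. For a generator $\gamma$ of order $r$, the unitary $u_\gamma^r$ lies in $\mathcal N$. Divide $u_\gamma$ by an $r$-th root of it in $\mathcal N$. In this way we arrange that $u_\gamma u_{\gamma'}=u_{\gamma\gamma'}$ on $\Gamma_0$. For each character $\kappa$ of $\Gamma_0$, put

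$$
p_\kappa=\frac1n\sum_{\gamma\in\Gamma_0}\bar\kappa(\gamma)\,u_\gamma . \tag{9}
$$

These are orthogonal projections that sum to the identity. They satisfy $E(p_\kappa)=1/n$, since $E(u_\gamma)=0$ for $\gamma\neq1$. The automorphism $\alpha_g$ divides the label $\kappa$ by the character $\gamma\mapsto\gamma(g)$. Every character of $\Gamma_0$ has this form, so $\mathbb G$ permutes the $p_\kappa$ transitively.

Now take $\Gamma_0=\Gamma$ and define

$$
\psi_\kappa(F)=nE(p_\kappa F)=nE(p_\kappa Fp_\kappa).
$$

The two expressions agree because $p_\kappa$ commutes with $\mathcal N$. These maps are positive and unital, so they define states on $\mathfrak A$ at almost every point of $X$. Their average is $\varphi$, and $\mathbb G$ permutes them transitively.

We have $F_\gamma=u_\gamma E(u_\gamma^\dagger F)$. Equation (8) with $\Theta=\Gamma$, followed by orthogonality of characters, therefore gives

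$$
E(F\,S_xG)=\sum_{\gamma\in\Gamma} E(u_\gamma^\dagger F)\,E(u_\gamma S_xG)+o(1)=\frac1n\sum_\kappa\psi_\kappa(F)\,\psi_\kappa(S_xG)+o(1), \tag{10}
$$

with errors measured in $\|\cdot\|_2$. Choosing $F=np_\kappa A$ and $G=B$ yields $\psi_\kappa(AB_x)=\psi_\kappa(A)\psi_\kappa(B_x)+o(1)$.

Finally, let $M_\kappa$ be the normalized partial trace of $p_\kappa$ over the complement of $\Lambda$. These operators are positive, sum to the identity, and converge to $p_\kappa$ in $\|\cdot\|_2$ as $\Lambda\uparrow\mathbb Z^d$. Hence $\psi_\kappa(M_{\kappa'})\to\delta_{\kappa\kappa'}$ in mean square, and the $n$ states are almost surely distinct.

*Proof of (d).* First suppose that $|\Gamma|=n$ is finite. By Eq. (10), the reduced state on $\Lambda\cup(\Lambda+x)$ approaches a mixture of $n$ product states as $|x|\to\infty$. Such a mixture has mutual information at most $\ln n$. Entropy is continuous in fixed dimension, which gives the upper bound.

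For the lower bound, take a finite subgroup $\Gamma_0$ of order $n$ and the projections (9). We have $S_xu_\gamma=c_\gamma u_\gamma$ with $c_\gamma\in\mathcal N$, and $\gamma\mapsto c_\gamma$ is a character at almost every point of $X$. The joint distribution $E(p_\kappa S_xp_{\kappa'})$ is therefore a permutation matrix divided by $n$. Its Shannon mutual information is $\ln n$.

Now measure $\{M_\kappa\}$ in $\Lambda$ and $\{S_xM_\kappa\}$ in $\Lambda+x$. The outcomes have distribution $E(M_\kappa S_xM_{\kappa'})$, and for every $x$,

$$
\big\|E(M_\kappa S_xM_{\kappa'})-E(p_\kappa S_xp_{\kappa'})\big\|_2\le\|M_\kappa-p_\kappa\|_2+\|M_{\kappa'}-p_{\kappa'}\|_2 .
$$

Local measurements cannot increase mutual information. Shannon mutual information is uniformly continuous on $n\times n$ distributions. Hence $\liminf_\Lambda\inf_x\overline{\mathcal I}\ge\ln n$. This settles finite $\Gamma$, and also infinite torsion groups, which have arbitrarily large finite subgroups.

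It remains to treat a line $\gamma$ of infinite order. Then $E(u_\gamma^k)=0$ for all $k\ne0$, so $u_\gamma$ is uniformly distributed on the circle, conditionally on $X$. Replace the projections (9) by the spectral projections of $u_\gamma$ on $n$ equal arcs. Since $S_xu_\gamma=c_\gamma u_\gamma$, each outcome in one region is compatible with at most two in the other. The same argument gives the lower bound $\ln(n/2)$, and $n$ is arbitrary. ∎

We can now return to the Ising chain of Ref. [1], with the weak symmetric pulses of Theorem 1. Suppose that Ising-even operators have no connected long-range order. By Eq. (7), the only even line is then the trivial one. The square of an odd line $(\theta,-)$ is the even line $(2\theta,+)$, so $\theta=0$ or $\pi$. These two cannot coexist, since their product is $(\pi,+)$. Writing $\mathcal C_{ij}=\varphi(\sigma^z_i\sigma^z_j)$, we are left with exactly three possibilities.

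- **No order**, $\Gamma=\{1\}$. All connected correlations decay. This covers both localized paramagnets and the ergodic phase, which bulk long-range order does not distinguish.
- **Spin glass**, $\Gamma=\{1,(0,-)\}$. Here $\overline{\mathcal C_{ij}^2}\to w_{\sigma^z}(0,-)^2$, and the long-range mutual information is $\ln2$. The Ising flip exchanges the two components of an eigenstate, and the drive fixes each.
- **$\pi$-spin glass**, $\Gamma=\{1,(\pi,-)\}$. Here $\overline{\mathcal C_{ij}^2}\to w_{\sigma^z}(\pi,-)^2$, and the long-range mutual information is again $\ln2$. The flip and the drive both exchange the two components.

So the bulk orders listed in Ref. [1] are exhaustive under this one condition. The frequency $\pi/T$ is forced, whether or not the chain is localized.

Without a symmetry, every nontrivial line has $\theta\ne0$. Consider a drive as in case 1 of Theorem 1. If a subharmonic peak survives all weak on-site perturbations at the same frequency, it is a line of the pulsed ensemble. Almost every eigenstate of that ensemble then has long-range order. Conversely, long-range order that survives these perturbations requires a subharmonic line. In this precise sense, *absolutely stable long-range order and absolutely stable time-crystalline order are the same thing*, in every dimension.

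Part (d) also limits the period. Suppose that a chain obeys an area law, so that $\overline{\mathcal I}\le\mathcal I_0$ for adjacent intervals of every length. Then $|\Gamma|\le e^{\mathcal I_0}$. Such a chain has no line at an incommensurate frequency.

Every finite period occurs among nondegenerate drives. Take $n$-state clock operators $\hat X_s,\hat Z_s$ and

$$
U(T)=\prod_s\hat X_s\;\exp\Big(i\sum_{\langle ss'\rangle}J_{ss'}(\hat Z_s\hat Z_{s'}^\dagger)\Big),
$$

where the $n$ values of each function $J_{ss'}$ are independent and uniform on an interval. A nontrivial finite product of the $\hat X_s$ changes at least one bond variable. Under $\alpha_T^n$, it therefore acquires phases with continuous distributions. Consequently all eigenoperators in $\mathcal M$ are functions of the $\hat Z_s$. The drive is nondegenerate and $\Gamma=\mathbb Z_n$. For $A=\hat Z$ and $B=\hat Z^\dagger$, both sides of Eq. (7) equal one.

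<u>*Late time states:*</u> The lines can be seen without preparing an eigenstate. Let $|\eta\rangle$ be a product of independent Haar-random site states, independent of the disorder. Write $F^S$ for the component of $F$ that is traceless on each site of $S$ and acts as the identity elsewhere. The second moment of a Haar-random state gives

$$
\mathbb E\,\big|\langle\eta|F|\eta\rangle\big|^2=\sum_S(q+1)^{-|S|}\,\|F^S\|_2^2 .
$$

Thus $F\mapsto\langle\eta|F|\eta\rangle$ extends to an injective contraction in mean square. For a local $A$ of charge $\chi$, it follows that

$$
\frac1\ell\sum_{m=0}^{\ell-1}e^{-i\theta m}\langle\eta|A(mT)|\eta\rangle\longrightarrow\langle\eta|A_{(\theta,\chi)}|\eta\rangle
$$

in mean square. The limit is nonzero with positive probability exactly when $w_A(\theta,\chi)>0$. The lines are therefore precisely the sample-independent frequencies that persist after a random product-state quench. Frequencies that vary continuously with the sample, as in an Anderson insulator, do not contribute.

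So far we have taken the volume to infinity before the time. For the opposite order, restrict the drive to a box of side $L$. Let $D_L$ take the diagonal part of an operator in a joint eigenbasis of $U(T)$ and $K$. Since $D_L\mathsf A_\ell=D_L$, we have $\|D_LF\|_2\le\|\mathsf A_\ell F\|_2$. Sending first $L$ and then $\ell$ to infinity, and using Eq. (8), gives

$$
\limsup_{|x|\to\infty}\,\limsup_{L\to\infty}\|D_L(AB_x)\|_2^2\le\sum_\gamma w_A(\gamma)\,w_B(\bar\gamma).
$$

This needs neither pulses nor nondegeneracy. In particular, nonvanishing $\overline{\mathcal C_{ij}^2}$ in the eigenstates of large finite Ising chains forces an odd line.

For equality, assume that the two limits commute for autocorrelation plateaux, so that $\|D_LA\|_2^2\to w_A(1)$ for every local $A$. Then

$$
\|\mathsf A_\ell A-D_LA\|_2^2=\|\mathsf A_\ell A\|_2^2-\|D_LA\|_2^2\to0
$$

as first $L$ and then $\ell$ tend to infinity. All these operators are uniformly bounded, so the approximation extends to products. Diagonal operators commute. Hence the $E(A)$ commute, and the drive is nondegenerate. Moreover, $\|D_L(AB_x)-D_L(A)D_L(B_x)\|_2$ converges to its infinite-volume value. Under this additional assumption, Eq. (7) therefore holds for finite-volume eigenstates as well.

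<u>*Related developments and outlook:*</u> The closest precursors are Refs. [3,4]. Equation (8) is a model-independent form of the long-distance correlator that Ref. [4] obtained from l-bits. Parts (c) and (d) of Theorem 2 derive the cat structure and the value $\ln n$ proposed in Ref. [3], which draws on Ref. [9]. Infinite-temperature correlators have been related to eigenstate order and spectral pairing within localized models [10,11].

Several of our tools have classical sources. Projection onto conserved or oscillating operators goes back to Mazur [12] and has been applied to time crystals [13,14]. The use of translations to make eigenoperators commute follows the theory of asymptotically abelian systems [7]. Theorem 1 is a many-body counterpart of Simon's simplicity theorem for the Anderson model [15]. Its jump argument is an elementary analogue of the Norris lemma [16], and Step 4 is a standard controllability argument [17]. The removal of static order by random fields recalls the theorem of Aizenman and Wehr [18], although here it holds in every dimension.

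Three questions remain outside our results. The first is the existence of a nontrivial $\Gamma$ in the presence of the pulses, which is the problem of absolute stability itself. The second is whether finitely many random couplings per site already guarantee nondegeneracy, since Eq. (4) uses infinitely many. The third is whether a nondegenerate drive can have an infinite group of lines. By Theorem 2, such a phase would have eigenstates with unbounded mutual information between arbitrarily distant regions.
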